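\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The error term in the twisted additive divisor problem}
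\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the error term in the asymptotic formula for
$$\sum_{n\le X}\frac{\sigma_{2u}(n,\chi)\sigma_{2v}(n-k,\psi)}{n^{u+v}},$$
with no restriction on the complex numbers $u,v$ or the Dirichlet characters $\chi,\psi$. Our bound is smaller than Cowan's by a power of $X$ unless $\Re(u)=\Re(v)=0$. For nonzero $u,v$ whose real parts lie outside an explicit bounded region, we determine the exact exponent of the error term in mean square.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
Given a Dirichlet character $\chi$ and $s\in\C$, put $\sigma_s(n,\chi)\coloneqq\sum_{d\mid n,\,d>0}\chi(d)d^s$ for $n\ne0$, and $\sigma_s(0,\chi)\coloneqq0$. Given $u,v\in\C$, put
$$a\coloneqq\max\{|\Re(u)|,|\Re(v)|\},\qquad b\coloneqq\min\{|\Re(u)|,|\Re(v)|\}.$$

\begin{theorem}\label{main}
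Fix
\begin{itemize}
\item a nonzero integer $k$,
\item Dirichlet characters $\chi$ and $\psi$, of any moduli and parities,
\item complex numbers $u$ and $v$, and $\eps>0$.
\end{itemize}
For real $X\ge1$ define $E(X)$ by
$$\sum_{1\le n\le X}\frac{\sigma_{2u}(n,\chi)\sigma_{2v}(n-k,\psi)}{n^{u+v}}
=\sum_{\substack{\eta=(\eta_1,\eta_2)\in\{\pm\}^2\\ \Re(\eta_1u+\eta_2v)>-1/2}}Z_\eta(\eta_1u,\eta_2v)\frac{X^{1+\eta_1u+\eta_2v}}{1+\eta_1u+\eta_2v}+E(X),$$
where the $Z_\eta$ are the singular series of Definition \ref{Zdef}. Then $E(X)\ll X^{\Theta+\eps}$, where
$$\Theta\coloneqq\begin{cases}
\max\left\{\dfrac23+\dfrac{a+b}4,\ \ \dfrac{21+9(a+b)}{32},\ \ \dfrac{1+a+b}2,\ \ \dfrac7{12}+\dfrac a2+\dfrac b9\right\}&\text{if }a\le\frac12,\\[3mm]
a+\max\left\{\dfrac13+\dfrac b9,\ \ \dfrac14+\dfrac b2,\ \ b\right\}&\text{if }a\ge\frac12.\end{cases}$$
\end{theorem}

We denote the main term by $\cM(X)$. When $uv=0$ it is to be read as a limit in which only the imaginary parts of $u$ and $v$ vary.

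The closest earlier result is Cowan's \cite[Thm.\ 1.1]{Cow}. It assumes that $k>0$, that $uv\ne0$, that $a+b<\frac12$, and that $\chi$, $\psi$ and $\chi\psi$ are even nontrivial characters to one prime modulus. Under these assumptions $\cM(X)$ is Cowan's main term (Example \ref{example}), and his error term has exponent
$$1+a+b-\frac{1+2a+2b}{3+2a}=\frac{2+a+b}3+\frac{2a(1+2a+2b)}{9+6a}.$$
Since $\Theta\le\frac{2+a+b}3$ for $a\le\frac12$, Theorem \ref{main} saves a power of $X$ whenever $a>0$. Here are some values; the last two lie on the boundary of Cowan's range.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
(a,b)&(\frac18,\frac18)&(\frac14,0)&(\frac14,\frac14)&(\frac12,0)\\\hline
\text{Cowan's exponent}&\frac{41}{52}\approx0.788&\frac{23}{28}\approx0.821&\frac{13}{14}\approx0.929&1\\
\Theta&\frac{35}{48}\approx0.729&\frac{35}{48}\approx0.729&\frac{51}{64}\approx0.797&\frac56
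\end{array}$$
We use no estimate from \cite{Cow}.\footnote{In the proof of \cite[Lemma 6.4]{Cow}, the sum $\sum_{n\le t^2}|n^{-\sigma}+t^{2-4\sigma}n^{\sigma-1}|^2$ is bounded by $1+t^{2-4\sigma+\eps}$, although for $\sigma<\frac12$ its first term has size $t^{4-8\sigma}$. Our comparison is with the theorem as stated there, which follows from Theorem \ref{main}.}

We expect the true exponent of $E(X)$ to be
$$\beta\coloneqq\max\{a,\tfrac14\}+\max\{b,\tfrac14\}.$$
The next two theorems confirm this in mean square outside a bounded set of pairs $(a,b)$.

\begin{theorem}\label{meansquare}
In the setting of Theorem \ref{main},
$$\Big(\frac1X\int_X^{2X}|E(x)|^2\,dx\Big)^{1/2}\ll X^{\max\left\{\beta,\ \frac12+\frac{a+b}3,\ \frac{39}{64}\right\}+\eps}.$$
\end{theorem}

\begin{theorem}\label{lower}
If $uv\ne0$ and $a>\frac14$, then $\frac1X\int_X^{2X}|E(x)|\,dx\gg X^\beta$ for all large $X$.
\end{theorem}

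\begin{corollary}\label{sharp}
Let $uv\neq0$, and suppose that $a+b\ge\frac34$ or $2a-b\ge\frac34$. Then, for all large $X$,
$$X^\beta\ll\Big(\frac1X\int_X^{2X}|E(x)|^2\,dx\Big)^{1/2}\ll X^{\beta+\eps}.$$
If $b\ge\frac12$, then the exponent $\Theta$ in Theorem \ref{main} is best possible.
\end{corollary}

The corollary covers every pair with $a\ge\frac12$. It also covers part of Cowan's range, for instance $b=0$ and $\frac38\le a<\frac12$. The number $\frac{39}{64}$ in Theorem \ref{meansquare} comes from possible exceptional eigenvalues.

We do not prove that $E(X)\ll X^{\beta+\eps}$ in general. That statement contains the conjectured bound $X^{1/2+\eps}$ in the classical additive divisor problem, and for $b=0$ and large $a$ it is a form of the Dirichlet divisor problem. At $a=0$ we obtain only the usual exponent $\frac23$, and for $a\le\frac14$ we claim no lower bound.

The classical problem has trivial characters and $u=v=0$. Its asymptotic formula is due to Ingham \cite{Ing}, and power savings are due to Estermann \cite{Est} and Heath-Brown \cite{HB79}. The exponent $\frac23$ was reached by Deshouillers and Iwaniec \cite{DIa}; see also \cite{VT,Mot}. For the mean square see Ivi\'c and Motohashi \cite{IM}, and for $\Omega$-results see \cite{Mot,KS}. At the other extreme $b\ge\frac12$ the upper bound is elementary; compare \cite{CMS}. A transition of the shape $\max\{a,\frac14\}$ is familiar from the mean square of the error term for a single divisor function \cite{Meu}.

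The spectral method of \cite{Cow} treats the whole sum at once, and so truncates all of it at one height. We instead open both divisor functions and sort the solutions of $cc'-dd'=k$ by the sizes $C,D\ll X^{1/2}$ of the smaller divisors. Each range carries a weight of size at most $(X/C^2)^a(X/D^2)^b$, where $C\le D$, and gets its own truncation. The Kuznetsov formula is effective when $C$ is near $X^{1/2}$, which is where the weight is small. For $C<X^{3/8}$ we do better by differencing Kloosterman sums with respect to their modulus and applying a reciprocity law (Lemma \ref{dispersion}).

Several ingredients are adapted from earlier work. Differencing a product of an arithmetic and an analytic phase follows Heath-Brown \cite{HB78}. Applying van der Corput's method after Cauchy--Schwarz, Poisson summation and reciprocity is in the spirit of Holowinsky, Munshi and Qi \cite{HMQ}, and a correspondence like the one in Lemma \ref{dispersion} is used by Herman \cite{Her}. Lemma \ref{window} is a simple case of the short interval large sieve (compare \cite{Jut}), proved by a Gaussian average as in \cite{DIb}. Detecting oscillation by resonance with $e(2\sqrt{\alpha n})$ goes back to Hardy \cite{Har}.

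\section{Background}
\subsection{Oscillatory sums and integrals}
Implied constants may depend on $k,\chi,\psi,u,v$ and $\eps$, and $\eps$ may change from line to line. We write $e(x)=e^{2\pi ix}$. A quantity is \emph{negligible} if it is $\cO_A(X^{-A})$ for every $A$.

A function is \emph{inert} if it is smooth, is supported in a fixed compact subset of $(0,\infty)^j$, and has each derivative bounded independently of the varying parameters. The letter $W$ denotes an inert function, not always the same one. Mellin inversion writes $W(y_1,\dots,y_j)$ as an integral of products $\prod_lW_0(y_l)y_l^{it_l}$ against a rapidly decaying function of the $t_l$. Each of our estimates depends on finitely many derivatives, so we may always assume that $W$ is a product. We call this \emph{separating variables}.

We use stationary phase in the following form \cite[\S3]{KPY}. Let $\varphi(y,\mathbf z)$ be real, with bounded derivatives on the support of $W$, and let $T\ge1$. The integral $\int W(y,\mathbf z)e(T\varphi(y,\mathbf z))\,dy$ is $\cO(T^{-A})$ if $|\partial_y\varphi|\gg1$. If $|\partial_y^2\varphi|\gg1$ and $y_0(\mathbf z)$ is the stationary point, it equals $T^{-1/2}e(T\varphi(y_0,\mathbf z))W^*(\mathbf z)+\cO(T^{-A})$ with $W^*$ inert.

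\begin{lemma}\label{completion}
Let $f$ have period $q$, put $\hat f(n)=\sum_{x\bmod q}f(x)e(-nx/q)$, and suppose that $|\hat f(n)|\le B\cdot(n,q)$ for all $n\neq0$. Let $\varphi$ be real, with bounded derivatives and $|\varphi'|,|\varphi''|\gg1$ on an interval containing the support of $W$. Then, for $D>0$ and $T\ge0$,
$$\sum_xf(x)W(x/D)e\big(T\varphi(x/D)\big)\ll q^\eps B(1+T)^{1/2}+\frac{D|\hat f(0)|}{q(1+T)^2}.$$
\end{lemma}
\begin{proof}
By Poisson summation the sum is $\frac Dq\sum_n\hat f(n)I(nD/q)$, where $I(\xi)=\int W(y)e(T\varphi(y)+\xi y)\,dy$. The second derivative test and integration by parts give
$$I(\xi)\ll(1+T)^{-1/2}\Big(1+\frac{|\xi|}{1+T}\Big)^{-2},\qquad I(0)\ll(1+T)^{-2}.$$
Finally, $\sum_{n\ne0}(n,q)(1+|n|/Z)^{-2}\ll q^\eps Z$ for every $Z>0$.
\end{proof}

If $z_n$ is supported on $L$ consecutive integers and $R$ is a positive integer, van der Corput's inequality \cite[Ch.\ 8]{IK} reads
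\begin{equation}\label{vdc}
\Big|\sum_nz_n\Big|^2\le\frac{L+R}R\sum_{|r|<R}\Big(1-\frac{|r|}R\Big)\sum_nz_n\overline{z_{n+r}}.
\end{equation}

\subsection{Complete exponential sums}
Weil's theorem bounds the complete sum of $e(f(x)/p)$ by $\cO(p^{1/2})$ when $f$ is a nonconstant rational function of bounded degree modulo $p$. Kloosterman sums satisfy
\begin{equation}\label{selberg}
S(m,n;c)\ll c^{1/2+\eps}(m,n,c)^{1/2},\qquad S(m,n;c)=\sum_{g\mid(m,n,c)}g\,S(mn/g^2,1;c/g),
\end{equation}
the latter being Selberg's identity.

Relative to a given positive integer $q$, write $|n|=n^\flat n^\sharp$, where $n^\sharp$ is the product of the primes $p\nmid q$ that divide $n$ exactly once. Then $n^\flat$ is a divisor of $q$ times a squarefull number. Summing over $n^\sharp$ first gives, for $r\ge1$,
\begin{equation}\label{flat}
\sum_{1\le n\le L}(n^\flat)^{1/2}(r,n^\sharp)^{1/2}\ll(qrL)^\eps L.
\end{equation}

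Fix a positive multiple $N$ of $k$ and of the moduli of $\chi$ and $\psi$. Let $\Phi(c,c',d,d')$ be any function on $(\Z/N\Z)^4$ bounded by $1$. For $c\ge1$ put
$$G_c(d,d')\coloneqq\Phi\big(c,\tfrac{dd'+k}c,d,d'\big)\ \text{ if }c\mid dd'+k,\qquad G_c(d,d')\coloneqq0\ \text{ otherwise}.$$
This has period $Nc$ in each variable. Define
$$\theta_{h,c}(d)\coloneqq\sum_{d'\bmod Nc}G_c(d,d')\,e\Big(\frac{-hd'}{Nc}\Big),\qquad K(h,n;c)\coloneqq\sum_{d\bmod Nc}\theta_{h,c}(d)\,e\Big(\frac{-nd}{Nc}\Big).$$
The first sum has at most $N|k|$ nonzero terms, so $\theta_{h,c}(d)\ll1$.

\begin{lemma}\label{Klemma}
We have $K(h,n;c)\ll c^{1/2+\eps}(h,n,c)^{1/2}$. If $c=c_0c_1$, $q=Nc_0$ and $(c_1,q)=1$, then
$$\theta_{h,c}(d)=f(d)\,\mathbf 1_{(d,c_1)=1}\,e\Big(\frac{hk\overline{qd}}{c_1}\Big),\qquad K(h,n;c)=K^\circ(\bar c_1h,\bar c_1n;c_0)\,S(-k\bar qh,\bar qn;c_1).$$
Here $f\ll1$ has period $q$, and $K^\circ$ is formed with $\Phi(c_1\,\cdot\,,\bar c_1\,\cdot\,,\,\cdot\,,\,\cdot\,)$ in place of $\Phi$.
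\end{lemma}
\begin{proof}
The factorizations follow from the Chinese remainder theorem. For the bound, fix the classes of $c'$, $d$ and $d'$ modulo $N$. Then $dd'\equiv\ell\pmod{Nc}$ with $\ell=cc'-k$, and $(\ell,Nc)\le N|k|$. Detecting the classes of $d$ and $d'$ by additive characters changes $h$ and $n$ by multiples of $c$. Sorting by $g=(d,m)$ gives
$$\sum_{dd'\equiv\ell\,(m)}e\Big(\frac{hd'+nd}m\Big)=\sum_{g\mid(h,\ell,m)}g\,S(n,h\ell/g^2;m/g).$$
Take $m=Nc$ and apply \eqref{selberg}.
\end{proof}

\subsection{The Kuznetsov formula}
Consider a fixed group $\Gamma_0(q)$, a nebentypus of parity $\kappa\in\{0,1\}$, and a singular cusp $\fb$. Write $\int\cdots df$ for the sum over an orthonormal basis of Maass cusp forms of weight $\kappa$, plus the usual integral over Eisenstein series. The spectral parameter $t_f$ is real, or is imaginary with $|t_f|\le\frac7{64}$ \cite[App.\ 2]{Kim}. With Fourier coefficients $\rho_{f\fa}$ normalized as in \cite[\S4.1]{Dra}, put
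$$\nu_{f\fa}(\pm n)\coloneqq\Big(\frac{n(1+|t_f|)^{\pm\kappa}}{\cosh\pi t_f}\Big)^{1/2}\rho_{f\fa}(\pm n).$$
For holomorphic $f$ of weight $\ell$ put $\nu_{f\fa}(n)\coloneqq(n\Gamma(\ell))^{1/2}\rho_{f\fa}(n)$. For $m,n\ge1$ and $\phi\in C_c^\infty(0,\infty)$ we have \cite[Lemma 4.5]{Dra}
\begin{equation}\label{kuz}
\sum_c\frac{S_{\infty\fb}(m,\pm n;c)}c\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\phi^\pm(t_f)\,\overline{\nu_{f\infty}(m)}\,\nu_{f\fb}(\pm n)\,df+\mathcal H^\pm.
\end{equation}
Here $\phi^+(t)$ and $\phi^-(t)$ are the integrals of $\phi(x)\,dx/x$ against
$$\frac{2\pi i\,t^\kappa\big(J_{2it}(x)-(-1)^\kappa J_{-2it}(x)\big)}{(1+|t|)^\kappa\sinh\pi t}\qquad\text{and}\qquad8i^{-\kappa}\cosh(\pi t)K_{2it}(x).$$
The term $\mathcal H^-$ is zero. The term $\mathcal H^+$ is the corresponding sum over holomorphic cusp forms of weights $\ell>\kappa$, $\ell\equiv\kappa\pmod2$, with kernel $4i^\ell J_{\ell-1}(x)$. The spectral large sieve \cite[Prop.\ 4.7]{Dra} states that
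\begin{equation}\label{ls}
\int_{|t_f|\le T}\Big|\sum_{n\asymp L}\beta_n\nu_{f\fa}(\pm n)\Big|^2df\ll(T^2+L^{1+\eps})\sum_n|\beta_n|^2\qquad(T\ge1),
\end{equation}
and likewise for holomorphic forms of weight at most $T$. Finally, for real $r$ and at the cusp $\infty$, we have \cite[Prop.\ 5.2]{DFI}
\begin{equation}\label{prekuz}
\frac{4\pi^3\sqrt{mn}}{|\Gamma(1-\frac\kappa2-ir)|^2}\int\frac{\overline{\rho_f(m)}\rho_f(n)\,df}{\cosh\pi(r-t_f)\cosh\pi(r+t_f)}=\mathbf 1_{m=n}+\sum_{q\mid c}\frac{S^*(m,n;c)}c\,I_\kappa\Big(\frac{4\pi\sqrt{mn}}c,r\Big).
\end{equation}
Here $I_\kappa(x,r)=-2x\int_{-i}^i(-i\zeta)^{\kappa-1}K_{2ir}(\zeta x)\,d\zeta$, along the right half of the unit circle. The sum $S^*$ is the Kloosterman sum twisted by the nebentypus, and it obeys the bound in \eqref{selberg} by \cite[Lemma 4.2]{Dra}.

\section{Sawtooth construction}
\noindent
For $c,d\ge1$ put $\Phi_{c,d}(n)\coloneqq G_c(d,n/d)$ if $d\mid n$, and $\Phi_{c,d}(n)\coloneqq0$ otherwise. This function has period $Ncd$ and is supported on at most $N|k|$ classes.

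\begin{definition}\label{Zdef}
Let $\varrho(c,d)$ be the mean value of $\Phi_{c,d}$, so that $\varrho(c,d)\ll1/cd$, and put
$$Z(s,w)\coloneqq\sum_{c,d\ge1}\varrho(c,d)\,c^{-2s}d^{-2w}\qquad(\Re(s),\Re(w)>0).$$
We write $\varrho_\eta$ and $Z_\eta$ when $\Phi=\Phi_\eta$, where
$$\Phi_{--}=\chi(c)\psi(d),\quad\Phi_{+-}=\chi(c')\psi(d),\quad\Phi_{-+}=\chi(c)\psi(d'),\quad\Phi_{++}=\chi(c')\psi(d').$$
\end{definition}

\begin{lemma}\label{Zlemma}
The function $sw\,Z(s,w)$ continues holomorphically to $\Re(s+w)>-\frac12$, with polynomial growth in the imaginary directions. The residue of $Z_\eta$ along $s=0$ does not depend on $\eta_1$, and the residue along $w=0$ does not depend on $\eta_2$.
\end{lemma}
\begin{proof}
We have $\varrho(c,d)=0$ unless $(c,d)\mid k$. For $g\mid k$ and $(c,d)=1$,
\begin{equation}\label{rho}
\varrho(gc,gd)=\frac1{Ngcd}\sum_{\substack{c',d'\bmod N\\cc'-dd'\equiv k/g\ (N)}}\Phi(gc,c',gd,d').
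\end{equation}
The last sum has period $N$ in $c$ and $d$. Remove the condition $(c,d)=1$ by M\"obius inversion. Then $Z(s,w)$ becomes a finite combination of products of Hurwitz zeta functions at $1+2s$ and $1+2w$ with series $\sum_{j\equiv j_0\,(N)}\mu(j)j^{-2-2s-2w}$. This proves the first claim.

For fixed $d$, the quantity $c\varrho(c,d)$ is the mean over $c'$ of $\mathbf 1_{d\mid cc'-k}\,\Phi(c,c',d,\frac{cc'-k}d)$, and it has period $Nd$ in $c$. So for large $\Re(w)$ the residue at $s=0$ is $\frac12\sum_dd^{-2w}$ times the mean of this expression over both $c$ and $c'$. This is unchanged when $c$ and $c'$ are exchanged. The residue at $w=0$ is treated in the same way.
\end{proof}

\begin{example}\label{example}
Let $k>0$, and let $\chi,\psi,\chi\psi$ be even and nontrivial modulo a prime $p$. By \eqref{rho}, $\varrho_{+-}=\varrho_{-+}=0$. For $g\mid k$ and $(c,d)=1$, the evaluation of a Jacobi sum in terms of Gauss sums $\tau$ gives
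$$\varrho_{--}(gc,gd)=\frac{\chi(gc)\psi(gd)}{gcd},\qquad\varrho_{++}(gc,gd)=\frac{\tau(\overline{\chi\psi})}{\tau(\bar\chi)\tau(\bar\psi)}\,\frac{\bar\chi(c)\bar\psi(d)\,\chi\psi(k/g)}{gcd}.$$
We therefore recover the two coefficients in \cite{Cow}:
\begin{align*}
Z_{--}(-u,-v)&=\frac{L(1-2u,\chi)L(1-2v,\psi)}{L(2-2u-2v,\chi\psi)}\,\sigma_{-1+2u+2v}(k,\chi\psi),\\
Z_{++}(u,v)&=\frac{\tau(\overline{\chi\psi})}{\tau(\bar\chi)\tau(\bar\psi)}\,\frac{L(1+2u,\bar\chi)L(1+2v,\bar\psi)}{L(2+2u+2v,\overline{\chi\psi})}\,\frac{\sigma_{1+2u+2v}(k,\chi\psi)}{k^{1+2u+2v}}.
\end{align*}
\end{example}

Let $P_{c,d}$ be the right-continuous periodic function of mean zero with
$$dP_{c,d}=\sum_n\Phi_{c,d}(n)\delta_n-\varrho(c,d)\,dx.$$
It is $\cO(1)$, and its Fourier series is
\begin{equation}\label{fourier}
\sum_{h\ne0}\frac{\theta_{h,c}(d)}{2\pi ih}\,e\Big(\frac{hx}{Ncd}\Big).
\end{equation}

\begin{proposition}\label{reduction}
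There are functions $Q_0$ and $Q_1$, vanishing near $0$, such that
$$E(x+k)=Q_0(x)-\int_0^xQ_1(y)\,\frac{dy}y+\cO\big(x^{\max\{1/2,\,a+b\}+\eps}\big).$$
For $x\asymp X$, each of them is a sum of $\cO(\log^2X)$ terms
$$\Big(\frac X{C^2}\Big)^{|\Re(u)|}\Big(\frac X{D^2}\Big)^{|\Re(v)|}\sum_{c,d}W\Big(\frac cC,\frac dD,\frac xX\Big)P_{c,d}(x),\qquad1\le C,D\ll X^{1/2},$$
each formed with one of the functions $\Phi_\eta$.
\end{proposition}
\begin{proof}
Fix a smooth function $F$ on $(0,\infty)$ with $F(y)+F(1/y)=1$ and $F(y)=0$ for $y\ge2$. Then
\begin{equation}\label{hyperbola}
\frac{\sigma_{2u}(m,\chi)}{m^u}=\sum_{cc'=m}F\Big(\frac{c^2}m\Big)\Big(\chi(c')\Big(\frac m{c^2}\Big)^u+\chi(c)\Big(\frac m{c^2}\Big)^{-u}\Big).
\end{equation}
Let $F_0$ be smooth, equal to $0$ for $y\le2|k|$ and to $1$ for $y\ge3|k|$, and put
$$U_\eta(c,d,y)=F_0(y)\Big(\frac y{y+k}\Big)^v\Big(\frac{y+k}{c^2}\Big)^{\eta_1u}\Big(\frac y{d^2}\Big)^{\eta_2v}F\Big(\frac{c^2}{y+k}\Big)F\Big(\frac{d^2}y\Big).$$
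Up to $\cO(1)$, the sum in Theorem \ref{main} over $n\le x+k$ is
$$\int_0^xm(y)\,dy+\sum_\eta\sum_{c,d}\int_0^xU_\eta(c,d,y)\,dP_{c,d}(y),\qquad m(y)\coloneqq\sum_\eta\sum_{c,d}\varrho_\eta(c,d)U_\eta(c,d,y).$$
Integrate the second term by parts and insert smooth dyadic partitions of unity in $c$ and $d$. This produces $Q_0$ and $Q_1$.

It remains to evaluate $m(y)$. The Mellin transform $\tilde F$ is odd and decays rapidly in vertical strips. Its only pole is at $0$, and is simple with residue $1$. Replacing $y+k$ by $y$ in $U_\eta$, we get, for large $B$ and $y$,
$$m(y)=\frac1{(2\pi i)^2}\int_{(B)}\int_{(B)}y^{s+w}\sum_\eta Z_\eta(s,w)\tilde F(s-\eta_1u)\tilde F(w-\eta_2v)\,dw\,ds+\cO(y^{a+b-1+\eps}).$$
Let $uv\ne0$. By Lemma \ref{Zlemma} and the oddness of $\tilde F$, the integrand has no pole along $s=0$ or $w=0$. Move $w$ left to $\Re(s+w)=-\frac12+\eps$, passing poles at $w=\pm v$. In each residue, move $s$ left to $\Re(s+w)=-\frac12+\eps$. The double residues add up to $\cM'(y)$, and the remaining integrals are $\cO(y^{-1/2+\eps})$.

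When $u$ or $v$ is near $0$, write the sum of the two neighbouring residues as an integral over a small fixed circle. The estimate is then uniform, and the case $uv=0$ follows in the limit. Integrating in $y$ and using $\cM(x+k)=\cM(x)+\cO(x^{a+b+\eps})$ completes the proof.
\end{proof}

Exchanging $(c,c')$ with $(d,d')$ replaces $k$ by $-k$ and translates $x$ by $k$. Since $\Phi$ is arbitrary, and we may separate variables, it is enough to study
$$P(x)\coloneqq\sum_{c,d}W\Big(\frac cC,\frac dD\Big)P_{c,d}(x),\qquad1\le C\le D\ll X^{1/2},\quad x\asymp X.$$
This sum enters Proposition \ref{reduction} with a coefficient
\begin{equation}\label{weight}
\ll(X/C^2)^a(X/D^2)^b.
\end{equation}
For $H\ge1$ put
$$S_H(x)\coloneqq\frac1H\sum_{h,c,d}W\Big(\frac hH,\frac cC,\frac dD\Big)\theta_{h,c}(d)\,e\Big(\frac{hx}{Ncd}\Big),$$
$$T\coloneqq\frac{HX}{CD},\qquad L\coloneqq\frac{TC}D,\qquad M\coloneqq HL=\frac{T^2C^2}X.$$
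Note that $H,L\ll T$. We fix a small $\eps_0>0$, on which implied constants may also depend.

\begin{lemma}\label{dual}
For $1\le Y\le X$, the function $P(x)$ equals $\cO(X^\eps Y)$ plus $\cO(\log X)$ sums $S_H(x)$ or $\overline{S_H(x)}$ with $T\ll X/Y$. If $X^{\eps_0}\le T\ll X$, then up to a negligible error
\begin{equation}\label{voronoi}
S_H(x)=\frac{T^{1/2}}M\sum_{h,n,c}W\Big(\frac hH,\frac nL,\frac cC,\frac xX\Big)K(h,n;c)\,e\Big(\frac{2\sqrt{hnx}}{Nc}\Big),
\end{equation}
and consequently
\begin{equation}\label{weil}
S_H(x)\ll X^\eps C^{3/2}T^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $P(x+y)-P(x)\ll X^\eps(1+|y|)$. This follows from the divisor bound if $|y|\le x/2$, and from $P\ll CD$ otherwise. Let $\lambda$ be a Schwartz function of integral $1$ whose Fourier transform has compact support. Convolving $P$ with $Y^{-1}\lambda(\cdot/Y)$ changes it by $\cO(X^\eps Y)$, and multiplies the terms of \eqref{fourier} by $\hat\lambda(hY/Ncd)$. A dyadic partition in $h$ gives the first claim; the terms with $h<0$ are conjugates of sums formed with $\bar\Phi$.

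Poisson summation in $d$ gives
\begin{equation}\label{poisson}
S_H(x)=\frac1H\sum_{h,c}\sum_{n\in\Z}\frac{K(h,n;c)}{Nc}\int W\Big(\frac hH,\frac cC,\frac yD\Big)e\Big(\frac{hx/y+ny}{Nc}\Big)dy.
\end{equation}
For $T\ge X^{\eps_0}$ only positive $n\asymp L$ contribute, and stationary phase at $y=\sqrt{hx/n}$ gives \eqref{voronoi}. Lemma \ref{Klemma} then gives \eqref{weil}.
\end{proof}

\section{Spectral decomposition}
\noindent
Write $\|f\|^2\coloneqq\frac1X\int_{x\asymp X}|f(x)|^2\,dx$. This section proves the following.

\begin{proposition}\label{spectral}
If $X^{\eps_0}\le T\ll X^{1/2}$, then
$$S_H(x)\ll X^{1/2+\eps}T^{1/2}\qquad\text{and}\qquad\|S_H\|\ll X^{1/2+\eps}.$$
If $T\le X^{\eps_0}$, then $S_H(x)\ll X^{39/64+\cO(\eps_0)}$.
\end{proposition}

\begin{lemma}\label{cusps}
Put $N'=N|k|$, and fix the signs of $h,n\ne0$. Then $K(h,n;c)$ is a linear combination, with $\cO(1)$ bounded coefficients independent of $h,n,c$, of expressions
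$$\mathbf 1_{k_1\mid c}\;e\Big(\frac{\pm jn}{Nk_1}\Big)\,S_{\infty\fb}\big(|kh|,\pm k_2^2|n|;N'c/k_1\big)$$
and their conjugates. Here $k_1>0$, $k_1k_2=-k$, $0\le j<|k_2|$, and the Kloosterman sums belong to $\Gamma_0(N'^2)$ with a nebentypus modulo $N'$.
\end{lemma}
\begin{proof}
The sum $K$ runs over matrices $\mat{d'}{c'}{c}{d}$ of determinant $-k$. Each is uniquely $\gamma\mat{k_1}{j}{0}{k_2}$ with $\gamma=(\gamma_{il})\in\mathrm{SL}_2(\Z)$ and $k_1,k_2,j$ as stated. Then $c=k_1\gamma_{21}$ and
$$-\frac{hd'+nd}{Nc}=-\frac{jn}{Nk_1}+\frac{h'\gamma_{11}+n'\gamma_{22}}{N'\gamma_{21}},\qquad h'=-|k|h,\quad n'=-k_2|k_2|n.$$
Fix $k_1,k_2,j$ and the coset $\Gamma(N')\gamma_0$ containing $\gamma$; this fixes the value of $\Phi$. The point $(d'/c,d/c)$ is a fixed affine image of $(\gamma_{11}/\gamma_{21},\gamma_{22}/\gamma_{21})$, and the summand is periodic. Comparing mean values over the two planes, we may therefore sum over $\gamma_{11},\gamma_{22}$ modulo $N'\gamma_{21}$, at the cost of a constant factor.

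Conjugation by $\mathrm{diag}(N',1)$ multiplies $\gamma_{21}$ by $N'$. It takes $\Gamma(N')$ to the subgroup of $\Gamma_0(N'^2)$ with diagonal entries $\equiv1\pmod{N'}$. It takes $\gamma_0$ to a scaling matrix for a cusp $\fb$ that is singular for every character modulo $N'$. Averaging over these characters picks out the coset. If $h'<0$, we take complex conjugates.
\end{proof}

\begin{lemma}\label{window}
Let $X^{\eps_0}\le T\le X$, $H\ll T$ and $t\asymp T$. Then
$$\int_{||t_f|-t|\le X^\eps}\Big|\sum_{h\asymp H}\alpha_h\nu_{f\infty}(h)\Big|^2df\ll X^\eps T\sum_h|\alpha_h|^2.$$
\end{lemma}
\begin{proof}
We may assume that $\Delta\coloneqq X^\eps\le T^{1/2}$. Multiply \eqref{prekuz} by $\bar\alpha_m\alpha_ne^{-(r-t)^2/\Delta^2}$, sum over $m,n$, and integrate over $r$. Every $f$ contributes a nonnegative amount. By Stirling's formula, the left side is $\gg T^{-1}$ times the quantity to be bounded. The diagonal contributes $\cO(\Delta\sum|\alpha_h|^2)$.

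For $\Re(z)>0$ and $|z|\ll T$,
$$\int_\R e^{-(r-t)^2/\Delta^2}K_{2ir}(z)\,dr=\frac{\sqrt\pi\,\Delta}2\int_\R e^{-z\cosh\xi-\Delta^2\xi^2}e^{2it\xi}\,d\xi.$$
The $j$th derivative of $e^{-z\cosh\xi-\Delta^2\xi^2}$ has $L^1$ norm $\ll_j(T/\Delta+T^{1/2}+\Delta)^j\ll_j(T/\Delta)^j$. Repeated integration by parts shows that the integral is negligible. So the average of $I_\kappa(x,r)$ is $\cO(xX^{-A})$ for $x\ll T$, and the Kloosterman terms are negligible by Weil's bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spectral}]
Let $X^{-1}\le Z\ll1$ and $\phi(x)=W(x/Z)x^{2it}$. Insert the power series of the Bessel functions and integrate term by term. For real $|t_f|\ge1$, Stirling's formula gives
$$\phi^\pm(t_f)\ll|t_f|^{-1/2}\big(1+\big||t_f|-|t|\big|\big)^{-A}.$$
The transform at weight $\ell$ is $\ll\ell^{-A}(1+|t|)^{-A}$. For the remaining $t_f$, integration by parts gives $\phi^\pm(t_f)\ll Z^{-7/32}(1+|t|)^{-A}$.

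Suppose that $X^{\eps_0}\le T\ll X^{1/2}$, and take $Z=M^{1/2}/C=TX^{-1/2}$. For bounded $\alpha_h,\beta_n$ put
$$\cD(t)\coloneqq\sum_{h\asymp H,\,n\asymp L}\alpha_h\beta_n\sum_c\frac{K(h,n;c)}c\,W\Big(\frac{\sqrt{hn}}{cZ}\Big)\Big(\frac{hn}{c^2}\Big)^{it}.$$
Let $|t|\asymp T$, and apply Lemma \ref{cusps} and \eqref{kuz}. By \eqref{ls} and the bounds above, only the window $||t_f|-|t||\le X^\eps$ contributes non-negligibly, and there $\phi^\pm(t_f)\ll T^{-1/2}$. Apply Cauchy--Schwarz and use Lemma \ref{window} for the sum over $h$. Then integrate over $t$ and use \eqref{ls} for the sum over $n$. This gives
\begin{equation}\label{Dbound}
\int_{|t|\asymp T}|\cD(t)|^2\,dt\ll X^\eps\,T^{-1}\cdot TH\cdot T^2L=X^\eps T^2M.
\end{equation}

The weight in \eqref{voronoi} is an inert function of $h/H$, $n/L$, $\sqrt{hn}/cZ$ and $x/X$, and we separate these variables. On its support $y=\sqrt{hnx}/cT\asymp1$. For such $y$, Mellin inversion and stationary phase give $e(2Ty/N)=\int\lambda(t)y^{2it}\,dt$. Here $\lambda(t)\ll T^{-1/2}$, and $\lambda(t)\ll(T+|t|)^{-A}$ unless $|t|\asymp T$. Thus it suffices to bound
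$$\frac{CT^{1/2}}M\int_{|t|\asymp T}\lambda(t)\,(x/T^2)^{it}\,\cD(t)\,dt.$$
Recall that $CTM^{-1/2}=X^{1/2}$. The pointwise bound follows from \eqref{Dbound} by Cauchy--Schwarz, and the mean square bound by Plancherel's theorem in $\log x$.

Now suppose that $T\le X^{\eps_0}$, so that $H\ll X^{\eps_0}$ and $C\gg X^{1/2-\eps_0}$. In \eqref{poisson} we may assume $|n|\le X^{2\eps_0}$. For $n=0$, write $c=c_0c_1$ with $c_0\mid N^\infty$ and $(c_1,N)=1$. The Kloosterman sum in Lemma \ref{Klemma} is then a Ramanujan sum, so $K(h,0;c)\ll c_0h$. These terms contribute $\ll DX^{\cO(\eps_0)}$.

For $n\ne0$, the integral in \eqref{poisson} is $D$ times a function of $c/C$ whose $j$th derivative is $\ll X^{\cO(j\eps_0)}$. Apply Mellin inversion, Lemma \ref{cusps}, \eqref{kuz} and \eqref{ls}, with $Z=\sqrt{|hn|}/C$. These terms contribute $\ll DC^{7/32}X^{\cO(\eps_0)}\ll X^{39/64+\cO(\eps_0)}$.
\end{proof}

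\section{Pointwise bounds}

\begin{proposition}\label{pointwise}
For $1\le C\le D\ll X^{1/2}$ and $x\asymp X$,
$$P(x)\ll X^\eps\min\big\{CD,\ \ X^{2/3},\ \ CX^{1/3},\ \ CD^{3/7}X^{1/7},\ \ C^{2/3}X^{5/12}\big\}.$$
\end{proposition}

The last of these bounds rests on the following lemma, in which $C$, $M$ and $T$ are free parameters.

\begin{lemma}\label{dispersion}
Let $q$ and $R$ be positive integers with $k\mid q$ and $qR\le C\le X$, and let $(s_0,q)=1$. Let $1\ll M\le X^2$ and $y>0$, and suppose that $T\coloneqq\sqrt{My}/C$ satisfies $1\ll T\ll X$. Then
$$\sum_{m\asymp M}\Big|\sum_{s\equiv s_0\,(q)}W\Big(\frac sC\Big)S(-k\bar q^2m,1;s)\,e\Big(\frac{2\sqrt{my}}s\Big)\Big|^2\ll X^\eps\Big(\frac{MC^3}{q^2R}+\frac{C^4}{M^{1/2}}\Big(1+\frac{qRT}C\Big)^{3/2}+\frac{M^{1/2}C^3}{q^2}\Big).$$
\end{lemma}
\begin{proof}
Majorize the range of $m$ by a nonnegative inert weight $w(m/M)$, and apply \eqref{vdc} along the progression. The left side is
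$$\ll\frac C{qR}\sum_{0\le r<qR,\ q\mid r}|\cV_r|,$$
where, with $s'=s+r$,
$$\cV_r=\sum_{s\equiv s_0\,(q)}W\Big(\frac sC\Big)\overline{W\Big(\frac{s'}C\Big)}\sum_mw\Big(\frac mM\Big)S(m,-k\bar q^2;s)\,S(m,-k\bar q^2;s')\,e\Big(\frac{2r\sqrt{my}}{ss'}\Big).$$
Weil's bound gives $\cV_0\ll X^\eps MC^2/q$. So it suffices to show, for $r>0$ and $T_1\coloneqq rT/C$, that
\begin{equation}\label{Vr}
\cV_r\ll X^\eps\big(qC^3M^{-1/2}(1+T_1)^{3/2}+M^{1/2}C^2/q\big).
\end{equation}

\emph{Step 1: Poisson summation in $m$.} After opening the Kloosterman sums, the sum over $m$ becomes $\sum_\ell I_\ell(s)A_\ell(s)$, where
$$I_\ell(s)=\int w\Big(\frac\xi M\Big)e\Big(\frac{2r\sqrt{y\xi}-\ell\xi}{ss'}\Big)d\xi,\qquad A_\ell(s)=\sum_{xs'-x's=\ell}e\Big(\frac{k\,\overline{q^2x}}s-\frac{k\,\overline{q^2x'}}{s'}\Big).$$
Here $(x,x')$ runs over $\Z^2/\Z(s,s')$ subject to $(x,s)=(x',s')=1$. The value $\ell=0$ does not occur, because $s\ne s'$. The terms with
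$$|\ell|>\mathcal L\coloneqq X^\eps(1+T_1)C^2/M$$
are negligible. If $T_1>X^\eps$, stationary phase restricts us to $\ell\asymp T_1C^2/M$. There $I_\ell(s)$ is $MT_1^{-1/2}e(r^2y/\ell ss')$ times an inert function of $s/C$, and the phase has size $T_1$. If $T_1\le X^\eps$, then $I_\ell(s)$ is $M$ times a function of $s/C$ with $j$th derivative $\ll X^{2j\eps}$.

\emph{Step 2: reciprocity.} Put $\Delta=q^2\ell$. Since $(q,ss')=1$, multiplication by $q^2$ is a bijection from the pairs $(x,x')$ with $xs'-x's=\ell$ to those with $xs'-x's=\Delta$. So $A_\ell(s)$ is the sum of $e(k\bar x/s-k\bar x'/s')$ over the latter pairs. For such a pair choose
$$\gamma=\mat{x}{*}{s}{\bar x},\quad\gamma'=\mat{x'}{*}{s'}{\bar x'}\in\mathrm{SL}_2(\Z),\qquad\text{and write}\quad\gamma^{-1}\gamma'=\mat{z}{*}{\Delta}{\bar z}.$$
Then $z\bar z\equiv1\pmod\Delta$, $s'=sz+\bar x\Delta$ and $s=s'\bar z-\bar x'\Delta$. Hence
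$$\frac{\bar x}s-\frac{\bar x'}{s'}=\frac{r^2}{\Delta ss'}-\frac{z+\bar z-2}\Delta.$$
The pair determines, and is determined by, the class of $\bar x$ modulo $s$, or equivalently the class of $z$ modulo $\Delta$. The classes that occur are exactly the units $z$ for which $(s'-sz)/\Delta$ is an integer coprime to $s$. Indeed, given such a $z$, take this integer as $\bar x$, complete it to $\gamma$, and put $\binom{x'}{s'}=\gamma\binom z\Delta$. Detecting the coprimality by M\"obius inversion, we get
$$A_\ell(s)=e\Big(\frac{kr^2}{\Delta ss'}\Big)\sum_{j\mid(s,r)}\mu(j)f_j(s/j),\qquad f_j(t)\coloneqq\mathbf 1_{jt\equiv s_0\,(q)}\sum_{\substack{z\in(\Z/\Delta\Z)^\times\\(z-1)t\equiv r/j\ (\Delta)}}e\Big(\frac{-k(z+\bar z-2)}\Delta\Big).$$
The first exponential has bounded derivatives in $s/C$. The function $f_j$ has period $|\Delta|$, which does not depend on $s$.

\emph{Step 3: summation over $s$.} Factor $|\ell|=\ell^\flat\ell^\sharp$ relative to $q$, and factor $\hat f_j(n)$ by the Chinese remainder theorem. Modulo $q^2\ell^\flat$ we count terms. The variable $t$ lies in one invertible class modulo $q$, and each $t$ admits at most $(t,q^2\ell^\flat)$ values of $z$. This factor is therefore $\ll X^\eps q\ell^\flat$.

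Now let $p\mid\ell^\sharp$, so that $p\nmid k$. For $z\not\equiv1$ the congruence determines $t$. The phase is then a rational function of $z$ with a pole at $0$, so these terms contribute $\cO(p^{1/2})$. The class $z\equiv1$ contributes at most $p$, and contributes nothing unless $p\mid(n,r)$. Thus
$$\hat f_j(n)\ll X^\eps q\,(|\ell|\ell^\flat)^{1/2}(n,r,\ell^\sharp)^{1/2}.$$
Apply Lemma \ref{completion} to the sum over $t=s/j$, with $\varphi(\xi)=1/(\xi(\xi+r/C))$ if $T_1>X^\eps$ and with no phase otherwise. Then use \eqref{flat}. We obtain
\begin{align*}
\cV_r&\ll\frac{X^\eps M}{(1+T_1)^{1/2}}\sum_{0<|\ell|\le\mathcal L}q(|\ell|\ell^\flat)^{1/2}\Big((1+T_1)^{1/2}+\frac{C(r,\ell^\sharp)^{1/2}}{q^2|\ell|}\Big)\\
&\ll X^\eps M\Big(q\mathcal L^{3/2}+\frac{C\mathcal L^{1/2}}{q(1+T_1)^{1/2}}\Big),
\end{align*}
which is \eqref{Vr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
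The bound $CD$ is trivial. For each of the others we take $Y$ in Lemma \ref{dual} to be the bound in question, and show that $S_H(x)\ll X^\eps Y$ for $T\ll X/Y$.

For $Y=X^{2/3}$ this follows from Proposition \ref{spectral}. If $C>X^{3/8}$, the remaining bounds exceed $X^{2/3}$. So assume that $C\le X^{3/8}$. Then $T\gg X^{1/8}$, and \eqref{voronoi} and \eqref{weil} apply. The case $Y=CX^{1/3}$ follows from \eqref{weil}.

\emph{The bound $CD^{3/7}X^{1/7}$.} Write $Y=CY_0$ with $Y_0^7=D^3X$. By the trivial bound and \eqref{weil}, we may assume that $D\ge Y_0$ and $CT\ge Y_0^2$. Fix $h$ and $c$, let $U$ be the sum over $d$ in $S_H(x)$, and apply \eqref{vdc} with $R=\lceil D^2/Y_0^2\rceil\ll D$.

Factor $c=c^\flat c^\sharp$ relative to $Nh$, and put $f_r(d)=\theta_{h,c}(d)\overline{\theta_{h,c}(d+r)}$. By Lemma \ref{Klemma}, the factor of $\hat f_r(n)$ at a prime $p\mid c^\sharp$ has phase $\lambda(\bar d-\overline{d+r})+\lambda'nd$ with $p\nmid\lambda\lambda'$. Weil's bound applies if $p\nmid r$, and otherwise the factor is a Ramanujan sum. Bounding the factor modulo $Nc^\flat$ trivially gives $\hat f_r(n)\ll X^\eps(Cc^\flat)^{1/2}(n,r,c)^{1/2}$.

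The differenced analytic phase $hxr/(Ncd(d+r))$ has size $rT/D$. By Lemma \ref{completion},
\begin{align*}
|U|^2&\ll\frac{D^2}R+X^\eps(Cc^\flat)^{1/2}\frac DR\sum_{0<r<R}\Big(\Big(1+\frac{rT}D\Big)^{1/2}+\frac{D(r,c)^{1/2}}{C(1+rT/D)^2}\Big)\\
&\ll X^\eps(c^\flat)^{1/2}\Big(\frac{D^2}R+DC^{1/2}+(CDRT)^{1/2}+\frac{D^3}{RTC^{1/2}}\Big).
\end{align*}
Each term in the last bracket is $\ll Y_0^2$. For the second, this is because $D^{1/7}C^{1/2}\ll X^{29/112}\le X^{2/7}$. For the third, use $CT\ll X/Y_0$. For the fourth, use $TC^{1/2}\ge Y_0^2C^{-1/2}\gg D$. Summing over $h$ and $c$ with \eqref{flat} gives $S_H(x)\ll X^\eps CY_0$.

\emph{The bound $C^{2/3}X^{5/12}$.} Now $Y^6=C^4X^{5/2}$ and $Y\le X^{2/3}$. By \eqref{weil} and Proposition \ref{spectral}, we may assume that
\begin{equation}\label{assume}
R_0\coloneqq TC^3/Y^2\ge1\qquad\text{and}\qquad XT\ge Y^2.
\end{equation}
Note that $R_0\ll XC^3/Y^3=CX^{-1/4}$.

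Separate variables in \eqref{voronoi}. Write $c=c_0c_1$ with $c_0\mid N^\infty$ and $(c_1,N)=1$, and put $q=Nc_0$. Apply Lemma \ref{Klemma} and Selberg's identity, writing $c_1=gs$ and $hn=g^2m$ with $g\mid(h,n)$. Apart from smooth weights, the summand becomes
$$g\,K^\circ(\overline{gs}\,h,\overline{gs}\,n;c_0)\,S(-k\bar q^2m,1;s)\,e\Big(\frac{2\sqrt{mx}}{qs}\Big),\qquad m\asymp\frac M{g^2},\quad s\asymp\frac C{c_0g}.$$
The factor $K^\circ$ depends on $s$ only modulo $q$, and is $\ll X^\eps c_0^{1/2}(m,c_0)^{1/2}$. Let $S(c_0,g)$ be the contribution of given $c_0$ and $g$ to $S_H(x)$. There are $\cO(X^\eps)$ values of $c_0$, so it suffices to show that $S(c_0,g)\ll X^\eps Yg^{-3/2}$.

If $c_0^2g\ge R_0$, Weil's bound gives $S(c_0,g)\ll X^\eps T^{1/2}C^{3/2}c_0^{-1}g^{-5/2}\le X^\eps Yg^{-2}$.

Otherwise split $s$ into $\cO(c_0)$ classes modulo $q$. In each class the coefficients of $m$ have sum of squares $\ll X^\eps c_0M/g^2$. Apply Cauchy--Schwarz in $m$. Then apply Lemma \ref{dispersion} with $M/g^2$ and $C/c_0g$ in place of $M$ and $C$, with $y=x/q^2$, and with $R=\lceil R_0/c_0^2g\rceil$. Its parameter $T$ is comparable to ours, and $qR\le C/c_0g$ for large $X$. We get
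$$|S(c_0,g)|^2\ll\frac{X^\eps}{g^3}\Big(\frac{TC^3}{R_0}+\frac{TC^4}{M^{3/2}}\Big(1+\frac{R_0T}C\Big)^{3/2}+\frac{TC^3}{M^{1/2}}\Big).$$
Since $M^{1/2}=TCX^{-1/2}$, the bracket is
$$\ll Y^2+\frac{CX^{3/2}}{T^2}+\frac{TC^4X^{3/2}}{Y^3}+C^2X^{1/2}.$$
By \eqref{assume} we have $T^2\ge Y^4/XC^3$, and we also have $T\ll X/Y$. So both middle terms are $\ll C^4X^{5/2}Y^{-4}=Y^2$. The last term is at most $Y^2$ because $C\le X^{1/2}$.
\end{proof}

\section{Mean square bounds}

\begin{proposition}\label{mean}
We have $\|P\|\ll X^{39/64+\eps}$. If $CD\le X^{1-\eps_0}$, then
$$\|P\|\ll X^\eps\Big((CD)^{1/2}+\min\big\{X^{1/2},\ C^{3/2},\ (CD)^{3/2}X^{-1/2}\big\}\Big).$$
\end{proposition}
\begin{proof}
Lemma \ref{dual} with $Y=X^{1/2}$ and Proposition \ref{spectral} give the first claim. If $CD\le X^{1-\eps_0}$, then $T\ge X^{\eps_0}$ for all $H$, so they also give $\|P\|\ll X^{1/2+\eps}$.

For the other two bounds take $Y=1$. A majorant with compactly supported Fourier transform shows that
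\begin{equation}\label{spacing}
\Big\|\sum_j\alpha_je(\lambda_jx)\Big\|^2\ll\sum_{|\lambda_j-\lambda_l|\le1/X}|\alpha_j\alpha_l|.
\end{equation}
Apply this to the definition of $S_H$. The condition on a pair of terms is $h_1c_2d_2-h_2c_1d_1\ll(CD)^2/X$. By the divisor bound it has $\ll X^\eps HCD(1+(CD)^2/X)$ solutions. Hence $\|S_H\|^2\ll X^\eps(CD+(CD)^3/X)$.

Next separate variables in \eqref{voronoi}, and consider the terms with $(h,n,c)=g$. Put $m=hn/g^2$ and $s=c/g$. The phase is $2\sqrt{mx}/Ns$, and the coefficient of $(m,s)$ is $\ll X^\eps T^{1/2}M^{-1}(gC)^{1/2}$. Apply \eqref{spacing} in the variable $\sqrt x$. The condition on a pair of terms becomes $(m_1/m_2)^{1/2}-s_1/s_2\ll1/T$. By \cite[Lemma 1]{FI}, the number of its solutions with $m_i\asymp M'$ and $s_i\asymp C'$ is $\ll M'C'\log X+(M'C')^2/T$. So these terms have squared norm
$$\ll X^\eps\frac{TgC}{M^2}\Big(\frac{MC}{g^3}+\frac{M^2C^2}{g^6T}\Big)\ll\frac{X^\eps}{g^2}\Big(\frac XT+C^3\Big).$$
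Summing the norms over $g$ and using $X/T\le CD$ gives $\|S_H\|^2\ll X^\eps(CD+C^3)$.
\end{proof}

\section{Partial sum asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
Write $C\asymp X^\gamma$ and $D\asymp X^\delta$ with $0\le\gamma\le\delta\le\frac12$, and put
$$\rho(\gamma,\delta)\coloneqq\min\Big\{\gamma+\delta,\ \ \frac23,\ \ \gamma+\frac13,\ \ \gamma+\frac{1+3\delta}7,\ \ \frac{2\gamma}3+\frac5{12}\Big\}.$$
We have $\Theta\ge\max\{\frac12,a+b\}$. So by Proposition \ref{reduction}, \eqref{weight} and Proposition \ref{pointwise}, it suffices to show that
$$\rho(\gamma,\delta)+a(1-2\gamma)+b(1-2\delta)\le\Theta.$$
The left side is piecewise linear, so its maximum is at a corner of one of the five polygons on which $\rho$ is linear. The corners with $\delta<\frac12$, and the values there, are as follows.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
(0,0)&(0,\frac14)&(0,\frac49)&(\frac14,\frac14)&(\frac14,\frac49)&(\frac{23}{64},\frac{23}{64})&(\frac38,\frac38)\\\hline
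a+b&\frac14+a+\frac b2&\frac13+a+\frac b9&\frac{1+a+b}2&\frac7{12}+\frac a2+\frac b9&\frac{21+9(a+b)}{32}&\frac23+\frac{a+b}4
\end{array}$$
The other corners have $\delta=\frac12$ and $\gamma\in\{0,\frac14,\frac38,\frac12\}$. Each has the same value of $\rho$ as a listed corner whose coordinates are no larger, and so may be ignored.

If $a\ge\frac12$, the left side is nonincreasing in $\gamma$, and only the first three columns matter. If $a\le\frac12$, the first two values are at most the fourth, and the third is at most the fifth. In both cases the maximum is $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meansquare}]
The integral in Proposition \ref{reduction} is bounded by a sum of norms $\|Q_1\|$ over dyadic ranges. So it suffices to bound $\|P\|$ times the weight \eqref{weight}. If $CD>X^{1-\eps_0}$, the weight is $X^{\cO(\eps_0)}$, and we obtain $X^{39/64+\cO(\eps_0)}$.

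Otherwise use the second bound of Proposition \ref{mean}. The term $(CD)^{1/2}$ contributes $\ll X^\beta$. Since $C\le D$, the minimum there equals
$$X^{1/2}\min\{1,CX^{-1/3}\}^{3/2}\min\{1,DX^{-1/3}\}^{3/2}.$$
It therefore contributes $\ll X^{1/2+f(a)+f(b)}$, where $f(t)=\max\{t/3,\,t-\frac12\}$. If $a\le\frac34$, this exponent is $\frac12+\frac{a+b}3$. If $a>\frac34$, it is $a+f(b)\le\beta$. As $\eps_0$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Lower bounds}
\noindent
Choose the sign $\eta_1$ so that $u_*\coloneqq\eta_1u$ has nonnegative real part. Then
$$\frac{\sigma_{2u}(m,\chi)}{m^u}=m^{u_*}g(m),\qquad g(m)\coloneqq\sum_{cc'=m}c^{-2u_*}\cdot\begin{cases}\chi(c')&\text{if }\eta_1=+,\\\chi(c)&\text{if }\eta_1=-.\end{cases}$$
In the next two lemmas we assume that $a=|\Re(u)|>\frac14>|\Re(v)|=b$. For rational $\alpha>0$ put
$$\fS(\alpha)\coloneqq\sum_{c\ge1}c^{-2u_*}\sum_{\substack{h,n\ge1\\hn=\alpha N^2c^2}}\frac{K(h,n;c)}{(Nc)^2}\Big(\frac n{Nc}\Big)^{-2v},$$
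where $K$ is formed with $\Phi=\Phi_{\eta_1,-}$. Here $K\ll c^{1/2+\eps}\min(h,n)^{1/2}$, the last factor is $\ll(c/\min(h,n))^{2b}$, and $\min(h,n)\ll c$. So the series converges absolutely, by comparison with $\sum c^{-1-2a+\eps}$.

\begin{lemma}\label{resonance}
Fix $\alpha$, and fix a nonzero, nonnegative $w\in C_c^\infty(1,2)$. There is a constant $\kappa_0\ne0$ such that
$$J\coloneqq\sum_mg(m+k)\,\frac{\sigma_{2v}(m,\psi)}{m^v}\,w\Big(\frac mX\Big)e(-2\sqrt{\alpha m})=\big(\kappa_0\fS(\alpha)+o(1)\big)X^{3/4}.$$
\end{lemma}

\begin{lemma}\label{nonvanishing}
If $v\ne0$, then $\fS(\alpha)\ne0$ for some $\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{resonance}]
Insert \eqref{hyperbola} for both divisor functions, and partition dyadically. This splits $J$ into $\cO(\log^2X)$ sums
$$J(C,D)=\sum_{c,d,d'}G_c(d,d')\,W\Big(\frac cC,\frac dD,\frac{dd'}X\Big)e(-2\sqrt{\alpha dd'}),\qquad C,D\ll X^{1/2},$$
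each formed with some $\Phi_\eta$ and multiplied by a coefficient $\ll C^{-2a}(X/D^2)^b$. Apply Poisson summation in $d$ and $d'$, and take their product as a variable of integration. This gives
$$J(C,D)=\sum_c\sum_{h,n\in\Z}\frac{K(h,n;c)}{(Nc)^2}\int e(-2\sqrt{\alpha x})\int W\Big(\frac cC,\frac yD,\frac xX\Big)e\Big(\frac{hx/y+ny}{Nc}\Big)\frac{dy}y\,dx.$$
By integration by parts in the original two variables, only positive $h\asymp CDX^{-1/2}$ and $n\asymp CX^{1/2}/D$ contribute. For these, the inner integral is $X^{-1/4}e(2\sqrt{hnx}/Nc)$ times an inert function of $x/X$. So the double integral is $\cO(X^{3/4})$, and it is negligible unless
\begin{equation}\label{near}
|hn-\alpha N^2c^2|\le C^2X^{-1/2+\eps}.
\end{equation}
Given $c$ and $j=(h,n,c)$, there are $\ll X^\eps(1+C^2X^{-1/2}j^{-2})$ such pairs $(h,n)$, and $j\le h\ll CDX^{-1/2}$. By Lemma \ref{Klemma},
$$J(C,D)\ll X^\eps\big(X^{1/2}D^{1/2}+X^{1/4}C^{3/2}\big).$$
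The same bound holds with $C$ and $D$ exchanged, because replacing $dd'$ by $cc'$ in the phase only changes $W$. Use the first version if $C\le D$ and the second otherwise. With its coefficient, each piece is then
$$\ll X^\eps\big(X^{3/4}C^{-2a}+X^{1/2+b}+X^{1-a}\big).$$
So the pieces with $C>X^{1/8}$ contribute $o(X^{3/4})$. So do the pieces with $C\le X^{1/8}$ that come from the exponent $-u_*$ in \eqref{hyperbola}, since their coefficients carry an extra factor $(C^2/X)^{2a}$.

In the remaining pieces $F(c^2/(m+k))=1$. Undo \eqref{hyperbola} for $\sigma_{2v}$, so that the weight is $\psi(d)(d/d')^v$, and apply the same Poisson summation to all dyadic ranges of $d$. As $\alpha$ is rational and $C\le X^{1/8}$, condition \eqref{near} forces $hn=\alpha N^2c^2$. The stationary point has $y^2/x=h/n$. After summing over the ranges of $d$, the inner integral is
$$e(\tfrac18)\,(4\alpha x)^{-1/4}e(2\sqrt{\alpha x})\,(h/n)^v\,w(x/X)\big(1+\cO(X^{-1/2})\big).$$
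Since $(h/n)^v=\alpha^v(n/Nc)^{-2v}$ and $\fS(\alpha)$ converges absolutely, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonvanishing}]
We first write $\fS$ as an Euler product. The series $G=\sum_cc^{-2u_*}G_c$ converges in $L^1(\hat\Z^2)$, and $K(h,n;c)/(Nc)^2$ is the Fourier coefficient of $G_c$ at $(n/Nc,h/Nc)$. Also $G(tx,x'/t)=\psi(t)G(x,x')$ for $t\in\hat\Z^\times$. Define a quasi-character $\omega=\prod\omega_p$ of the finite ideles $\mathbb A_f^\times=\Q_{>0}\times\hat\Z^\times$ by $\omega(\xi t)=\xi^{-2v}\psi(t)$. Then
$$\fS(\alpha)=\sum_{\xi\in\Q_{>0}}\xi^{-2v}\hat G(\xi,\alpha/\xi)=\int_{\mathbb A_f^\times}\hat G(t,\alpha/t)\,\omega(t)\,d^\times t.$$

Let $\chi_p,\psi_p$ be the components of $\chi,\psi$ as functions on $\Z_p$; each is identically $1$ if $p$ does not divide its modulus. Then $G=\prod_pG_p$, where
$$G_p(x,x')=\psi_p(x)g_p(xx'+k),\qquad g_p(m)=\sum_{j\ge0,\ p^j\mid m}z_p^j\,\chi_p'(m/p^j).$$
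If $\eta_1=-$, then $\chi_p'=1$ and $z_p=\chi(p)p^{-2u_*}$. If $\eta_1=+$, then $\chi_p'=\chi_p$ and $z_p=p^{-2u_*}\prod_{p'\ne p}\bar\chi_{p'}(p)$. In either case $g_p(m)\ne0$ for $m\ne0$: it is a geometric sum with ratio of modulus less than $1$, or a single nonzero term. We obtain
$$\fS(\alpha)=\prod_p\fS_p(\alpha),\qquad\fS_p(\alpha)\coloneqq\int_{\Q_p^\times}\hat G_p(t,\alpha/t)\,\omega_p(t)\,d^\times t.$$

The $j$th term of $G_p$ has period $Np^j$ and is supported on a set of measure $\ll p^{-j}$. So its Fourier transform is $\ll p^{-j(1+2a)}$ and is supported on $(Np^j)^{-1}\Z_p^2$. It follows that $\fS_p$ is continuous on $\Q_p^\times$. It also follows, for $p\nmid N$, that
\begin{equation}\label{local}
\fS_p(\alpha)=\begin{cases}1+\cO(p^{-1-2a+2b})&\text{if }v_p(\alpha)=0,\\1+\bar\psi(p)p^{-2v}+\cO\big(p^{-1}\max\{1,|p^{-2v}|\}\big)&\text{if }v_p(\alpha)=1,\end{cases}
\end{equation}
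uniformly in $\alpha$. These estimates also give the absolute convergence needed for the factorization.

Next we show that no $\fS_p$ vanishes identically. Let $\lambda$ be a quasi-character of $\Q_p^\times$ with $|\lambda|=|\cdot|^\sigma$ and $0<\sigma<1$. Tate's local functional equation \cite{Tat} states that $\int\hat f\lambda\,d^\times t$ is a nonzero constant times $\int f\lambda^{-1}|\cdot|\,d^\times t$, for all locally constant $f$ of compact support. Let $\nu$ be a unitary character. Apply this to each term of $G_p$, with $\lambda=\omega_p\nu|\cdot|^{1/2}$ in the first variable and $\lambda=\nu|\cdot|^{1/2}$ in the second. This is allowed since $b<\frac14$, and the sum over $j$ converges since $b<a$. We find that $\int\fS_p(\alpha)\nu(\alpha)|\alpha|^{1/2}d^\times\alpha$ is a nonzero multiple of
$$\int_{\Q_p^\times}\bar\nu(m)\,|m|^{1/2}\Big(\int_{\Q_p^\times}G_p(x,m/x)\,\omega_p^{-1}(x)\,d^\times x\Big)d^\times m.$$
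For units $m\ne-k$ the inner integral is $g_p(m+k)\neq0$. By uniqueness of Fourier transforms, the displayed integral is nonzero for some $\nu$. Hence $\fS_p\not\equiv0$.

Choose $p_0\ge N$ so large that the first line of \eqref{local} is nonzero for all $p>p_0$. For $p\le p_0$ choose $\alpha_p$ with $\fS_p(\alpha_p)\ne0$. Take $\alpha=\ell\prod_{p\le p_0}p^{v_p(\alpha_p)}$, where $\ell$ is a large prime. If $\ell$ lies in a suitable invertible residue class, then $\psi(\ell)$ is fixed and, by continuity, $\fS_p(\alpha)\ne0$ for all $p\le p_0$. This class contains arbitrarily large primes with
$$|1+\bar\psi(\ell)\ell^{-2v}|\ge\tfrac12\max\{1,|\ell^{-2v}|\}.$$
That is clear if $\Re(v)\ne0$. If $v\neq0$ is purely imaginary, it follows from the prime number theorem in arithmetic progressions. For such $\ell$, \eqref{local} gives $\fS_\ell(\alpha)\ne0$, and so $\fS(\alpha)\ne0$.
\end{proof}

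\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that $b<\frac14$ and $a=|\Re(u)|$. Take $\alpha$ from Lemma \ref{nonvanishing}. For a suitable inert $W$ supported in $(1,2)$,
$$J=X^{-a}\int W(x/X)\,e(-2\sqrt{\alpha x})\,d\big(\cM(x)+E(x)\big).$$
The contribution of $\cM$ is negligible. Integration by parts and Lemma \ref{resonance} give
$$X^{3/4}\ll|J|\ll1+X^{-a-1/2}\int_X^{2X}|E(x)|\,dx.$$
This is the claim, since $\beta=a+\frac14$. If $a=|\Re(v)|$, apply the two lemmas with $(v,\psi,u,\chi,-k)$ in place of $(u,\chi,v,\psi,k)$. The resulting sum $J$ has the same expression in terms of $E$.

Now suppose that $b\ge\frac14$, so that $\beta=a+b$. The $n$th summand in Theorem \ref{main} has modulus $\asymp n^{a+b}|g(n)g'(n-k)|$, where $g'$ is defined like $g$ from $(v,\psi)$. The function $g$ is multiplicative. It satisfies $|g(p^j)|\ge1-p^{-1/2}$ for $p\nmid N$, and $|g(p^j)|\gg p^{-2aj}$ for $p\mid N$. Therefore
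$$\max\{0,-\log|g(n)|\}\ll\sum_{p\mid n}p^{-1/2}+\sum_{p\mid N}v_p(n),$$
and the right side has bounded mean. The same holds for $g'$. So the summand has modulus $\gg X^{a+b}$ for at least half of the integers $n\in[X,2X]$.

For such $n$ and $x\in(n-\frac12,n)$, the second difference $E(x+\frac12)-2E(x)+E(x-\frac12)$ equals that summand plus $\cO(X^{a+b-1})$. Integrating over $x$ and summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Either hypothesis gives $a\ge\frac38$, so $\beta\ge\frac58>\frac{39}{64}$. If $a+b\ge\frac34$, then $\beta\ge a+b\ge\frac12+\frac{a+b}3$. If $2a-b\ge\frac34$, then $\beta\ge a+\frac14\ge\frac12+\frac{a+b}3$. Now apply Theorems \ref{meansquare} and \ref{lower} and Cauchy--Schwarz. For $b\ge\frac12$ we have $\Theta=a+b=\beta$.
\end{proof}

\begin{thebibliography}{HMQ23}

\bibitem[CMS17]{CMS} G. Coppola, M. R. Murty, and B. Saha. Finite Ramanujan expansions and shifted convolution sums of arithmetical functions. \emph{J. Number Theory}, 174:78--92, 2017.

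\bibitem[Cow23]{Cow} A. Cowan. A twisted additive divisor problem, 2023. arXiv 2304.12572.

\bibitem[DFI02]{DFI} W. Duke, J. B. Friedlander, and H. Iwaniec. The subconvexity problem for Artin $L$-functions. \emph{Invent. Math.}, 149:489--577, 2002.

\bibitem[DI82a]{DIa} J.-M. Deshouillers and H. Iwaniec. An additive divisor problem. \emph{J. London Math. Soc. (2)}, 26:1--14, 1982.

\bibitem[DI82b]{DIb} J.-M. Deshouillers and H. Iwaniec. Kloosterman sums and Fourier coefficients of cusp forms. \emph{Invent. Math.}, 70:219--288, 1982.

\bibitem[Dra17]{Dra} S. Drappeau. Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method. \emph{Proc. Lond. Math. Soc. (3)}, 114:684--732, 2017.

\bibitem[Est31]{Est} T. Estermann. \"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten. \emph{J. Reine Angew. Math.}, 164:173--182, 1931.

\bibitem[FI89]{FI} \'E. Fouvry and H. Iwaniec. Exponential sums with monomials. \emph{J. Number Theory}, 33:311--333, 1989.

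\bibitem[Har16]{Har} G. H. Hardy. On Dirichlet's divisor problem. \emph{Proc. London Math. Soc. (2)}, 15:1--25, 1916.

\bibitem[HB78]{HB78} D. R. Heath-Brown. Hybrid bounds for Dirichlet $L$-functions. \emph{Invent. Math.}, 47:149--170, 1978.

\bibitem[HB79]{HB79} D. R. Heath-Brown. The fourth power moment of the Riemann zeta function. \emph{Proc. London Math. Soc. (3)}, 38:385--422, 1979.

\bibitem[Her11]{Her} P. E. Herman. Beyond endoscopy for the Rankin--Selberg $L$-function. \emph{J. Number Theory}, 131:1691--1722, 2011.

\bibitem[HMQ23]{HMQ} R. Holowinsky, R. Munshi, and Z. Qi. Beyond the Weyl barrier for $\mathrm{GL}(2)$ exponential sums. \emph{Adv. Math.}, 426, 2023.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski. \emph{Analytic number theory}. American Mathematical Society, 2004.

\bibitem[IM95]{IM} A. Ivi\'c and Y. Motohashi. On some estimates involving the binary additive divisor problem. \emph{Quart. J. Math. Oxford (2)}, 46:471--483, 1995.

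\bibitem[Ing27]{Ing} A. E. Ingham. Some asymptotic formulae in the theory of numbers. \emph{J. London Math. Soc.}, 2:202--208, 1927.

\bibitem[Jut00]{Jut} M. Jutila. On spectral large sieve inequalities. \emph{Funct. Approx. Comment. Math.}, 28:7--18, 2000.

\bibitem[Kim03]{Kim} H. H. Kim. Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$. \emph{J. Amer. Math. Soc.}, 16:139--183, 2003. Appendix 2 by H. H. Kim and P. Sarnak.

\bibitem[KPY19]{KPY} E. M. K{\i}ral, I. Petrow, and M. P. Young. Oscillatory integrals with uniformity in parameters. \emph{J. Th\'eor. Nombres Bordeaux}, 31:145--159, 2019.

\bibitem[KS97]{KS} J. Kaczorowski and B. Szyd{\l}o. Some $\Omega$-results related to the fourth power moment of the Riemann zeta-function and to the additive divisor problem. \emph{J. Th\'eor. Nombres Bordeaux}, 9:41--50, 1997.

\bibitem[Meu96]{Meu} T. Meurman. The mean square of the error term in a generalization of Dirichlet's divisor problem. \emph{Acta Arith.}, 74:351--364, 1996.

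\bibitem[Mot94]{Mot} Y. Motohashi. The binary additive divisor problem. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 27:529--572, 1994.

\bibitem[Tat67]{Tat} J. T. Tate. Fourier analysis in number fields and Hecke's zeta-functions. In \emph{Algebraic Number Theory} (J. W. S. Cassels and A. Fr\"ohlich, eds.), pages 305--347, 1967.

\bibitem[VT84]{VT} A. I. Vinogradov and L. A. Takhtadzhyan. The zeta function of the additive divisor problem and spectral expansion of the automorphic Laplacian. \emph{Zap. Nauchn. Sem. LOMI}, 134:84--116, 1984.

\end{thebibliography}
\end{document}
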